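# The noise level in sparse deconvolution: minimax rate and identifiability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**

We observe $n$ consecutive Fourier coefficients of a measure with $s$ atoms, in Gaussian noise of unknown level $\sigma$. We prove that the minimax relative error for estimating $\sigma^2$ is of order
$$\frac1{\sqrt n}+\frac{s}{n\log(e+s^2/n)}$$
whenever $s/n$ stays below $1/2$ by a fixed margin. No separation between the spikes and no bound on their amplitudes is needed. The rate is attained in polynomial time, without knowledge of $s$, by an estimator that is also an upper confidence bound on $\sigma$ for every signal. We then find how many spikes consistent estimation can tolerate: the threshold is $2n/3$ for complex measures and $n/2$ for real ones. The proofs add imaginary noise to a Toeplitz matrix of the data. They use a Wegner-type inequality and, above $n/2$, Gurvits' bound on mixed discriminants.

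# 1 Introduction

## 1.1 Noise level estimation in sparse deconvolution

### 1.1.1 Super-Resolution

Total variation methods recover point sources from their low frequencies without a grid [7, 19, 5]. Their guarantees in noise ask for well separated sources, and for a tuning parameter proportional to the noise level.

Boyer, De Castro and Salmon [4] removed the second requirement by estimating the measure and the noise level jointly, in the spirit of the scaled Lasso [18]. Their Proposition 4 bounds the relative error on the noise level by a quantity of order $(\mathrm{SNR}^2\log n/n)^{1/4}$, where SNR is the total mass of the measure divided by $\sigma$. This bound worsens as the sources get brighter, and it says nothing once SNR exceeds $\sqrt{n/\log n}$.

For prediction, Ostrovskii [14] has since obtained the minimax rate up to logarithmic factors without separation. To our knowledge, two basic questions about the noise level have remained open. How accurately can it be estimated? How many spikes does it take to make it unidentifiable?

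### 1.1.2 Spikes on a grid

If the spikes lie on the grid $\{j/n\}$, the problem is the sparse Gaussian sequence model. There the minimax rate for the variance was found by Comminges, Collier, Ndaoud and Tsybakov [9], using empirical characteristic functions as in [6]. See also [8, 11].

This method works because most coordinates are pure noise. Off the grid, one bright spike leaks into every coordinate, and a cluster of close spikes can be neither resolved nor subtracted accurately.

## 1.2 Model and contributions

### 1.2.1 Model and notation

Let $n=2f_c+1$ and $\mathbb T=\mathbb R/\mathbb Z$. For a measure $\mu$ on $\mathbb T$, set $\mathcal F_n(\mu)=(\int e^{-2\pi ikt}\mu(dt))_{|k|\le f_c}$. Let $\mathcal M_s$ be the set of complex measures carried by at most $s$ points. The *complex model* is that of [4]:
$$y=\mathcal F_n(\mu^0)+\varepsilon,\qquad \mu^0\in\mathcal M_s, \tag{1}$$
where the real and imaginary parts of the entries of $\varepsilon$ are independent $\mathcal N(0,\sigma^2)$ variables, and $\sigma>0$ is unknown.

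Let $\mathbb V=\{u\in\mathbb C^n:u_{-k}=\overline{u_k}\}$. This is a real Euclidean space, with orthonormal basis $n^{-1/2}\mathcal F_n(\delta_{j/n})$, $0\le j<n$. Writing $y=y^++iy^-$ with $y^\pm\in\mathbb V$ identifies $\mathbb C^n$ isometrically with $\mathbb V^2$, and
$$y^+=\mathcal F_n(\Re\mu^0)+\sigma\xi,\qquad \xi\text{ standard Gaussian in }\mathbb V .$$
In the *real model*, $\mu^0\in\mathcal M_s$ is real and only $y^+$ is observed. This amounts to $n$ equispaced real samples of the low-pass filtered measure, in white noise. We set
$$r_n(s):=\frac1{\sqrt n}+\frac{s}{n\log(e+s^2/n)} .$$

### 1.2.2 Contributions

We show that $r_n(s)$ is the minimax rate in both models (Theorem 1 and Proposition 2), and we locate the identifiability thresholds (Theorem 3). The upper bound extends to any dimension, to other point spread functions and to low-rank matrices (Theorem 4).

The idea is to count the zero eigenvalues of a Toeplitz matrix instead of the zero coordinates of a vector. This count ignores both separation and amplitudes. We prove that a smoothed version of it can be deconvolved from the noise at the same cost as in the scalar case. We also prove that Gaussian noise lowers it, whatever the signal.

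Several ingredients have antecedents.

- Unbiased estimation by imaginary noise goes back to Stefanski [17].
- Lemma 11 is a finite-dimensional relative of regularity results in free probability [1]. For random Toeplitz matrices without signal, see [16].
- Theorem 3 uses the forward–backward matrix of [21] and the splitting of a Gaussian observation described in [12].
- Capacities are related to determinants of semicircular matrices in [13].
- The lower bound of Proposition 2 is due to [9].

## 1.3 Notation

For a square matrix $M$, we write $\langle M\rangle$ for its trace divided by its size, and $\|M\|_F$ for its Frobenius norm. The letters $\xi,\xi',\xi'',\xi_1,\xi_2$ denote independent standard Gaussian vectors, and $g$ is a standard Gaussian variable. Estimators may be randomized. We use the functions
$$\ell(u)=\frac1{1+u^2},\qquad \phi(z)=\Big(\frac{\sin(z/2)}{z/2}\Big)^2=\int_{-1}^1(1-|t|)e^{itz}\,dt .$$
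On $\mathbb R$, both are $1$-Lipschitz and equal $1$ at $0$. Moreover $0\le\phi(u)\le\ell(u/\sqrt{12})$, because $\sin^{-2}u\ge u^{-2}+1/3$.

# 2 Main results

## 2.1 The sparsity assumption

We assume nothing about the locations or the amplitudes. Fix a margin $\kappa\in(0,1/2]$.

**Assumption 1** (Margin condition). *The number of spikes satisfies $s\le(1-\kappa)(f_c+1)$.*

Up to the margin, this is the range in which noiseless data determine every measure of $\mathcal M_s$.

## 2.2 Minimax rate

**Theorem 1.** *Let $\alpha\in(0,1)$. There is $C=C(\kappa,\alpha)$ such that, for $n\ge C$, the estimator $\hat\sigma$ of Section 3.3 has the following properties in both models, for every $\sigma>0$.*

1. *For every measure $\mu^0$, sparse or not, $\mathbb P(\hat\sigma\ge\sigma)\ge1-\alpha$.*
2. *For every $s$ satisfying Assumption 1 and every $\mu^0\in\mathcal M_s$,*
$$\mathbb P\big(1\le\hat\sigma^2/\sigma^2\le1+C\,r_n(s)\big)\ge1-\alpha .$$

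*The estimator does not depend on $s$. It is computed from the eigenvalues of $O(n)$ matrices of size $f_c+1$.*

The rate cannot be improved, even on the grid.

**Proposition 2** (after [9]). *There is a universal $c>0$ such that, in both models and for $1\le s\le n$,*
$$\inf_{\hat\sigma}\ \sup_{\sigma>0,\ \mu^0\in\mathcal M_s}\mathbb P\big(|\hat\sigma^2/\sigma^2-1|\ge c\,r_n(s)\big)\ge1/3 .$$

Leaving the grid therefore costs only a constant factor. The rate is parametric for $s\le\sqrt n$. For $s$ proportional to $n$ it is $1/\log n$, although consistent prediction is then impossible.

## 2.3 Identifiability threshold

**Theorem 3.**

1. *There is a universal $c>0$ such that the following holds in the complex model, for $n\ge n_0(\kappa)$. Some estimator satisfies, for all $s\le(2/3-\kappa)n$, $\mu^0\in\mathcal M_s$ and $\sigma>0$,*
$$\mathbb P\big(|\hat\sigma^2/\sigma^2-1|\le(\log n)^{-c\kappa}\big)\ge1-n^{-1/4}.$$
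2. *Let $s\ge(2n+1)/3$ in the complex model, or $s\ge(n+1)/2$ in the real model. Then for every $\Gamma>1$,*
$$\inf_{\hat\sigma}\ \sup_{\sigma>0,\ \mu^0\in\mathcal M_s}\mathbb P\big(\hat\sigma/\sigma\notin[1/\Gamma,\Gamma]\big)\ge1/2 .$$

Together with Theorem 1, this places the threshold for $s/n$ at $2/3$ in the complex model and at $1/2$ in the real model. Between $1/2$ and $2/3$, the noise level can be estimated uniformly over $\mathcal M_s$, although distinct measures of $\mathcal M_s$ can have the same Fourier coefficients.

**Remark 1.** For $1/2\le s/n<2/3$ in the complex model, we do not determine the exact rate. It lies between $1/\log n$ and $(\log n)^{-c\kappa}$. We also do not claim that the estimator of Theorem 3 runs in polynomial time.

## 2.4 Other models

**Definition 1.** A linear map $\mathcal H(u)=\sum_{k=1}^Du_kB_k$ from $\mathbb R^D$ to the Hermitian $N\times N$ matrices is an *$(m,\gamma)$-lifting* if

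- (H1) $\sum_kB_k^2\preceq I$;
- (H2) $\langle\mathcal H(u)^2\rangle\le\|u\|^2/m$ for all $u$;
- (H3) $\sum_k\langle MB_kMB_k\rangle\ge\gamma\langle M\rangle^2$ for all $M\succeq0$.

We write $G=\mathcal H(\xi)$ and $G'=\mathcal H(\xi')$. The sums in (H1) and (H3) are $\mathbb EG^2$ and $\mathbb E\langle MGMG\rangle$.

**Theorem 4.** *Let $y=x+\sigma\xi\in\mathbb R^D$ and let $\mathcal H$ be an $(m,\gamma)$-lifting. There is $C=C(\kappa,\alpha,\gamma)$ such that, if $m\ge C$, the estimator of Section 3.3 satisfies $\mathbb P(\hat\sigma\ge\sigma)\ge1-\alpha$ for all $x$ and $\sigma$. If moreover $\operatorname{rank}\mathcal H(x)\le\rho_0N$ with $\rho_0\le1-\kappa$, then with probability at least $1-\alpha$,*
$$1\le\frac{\hat\sigma^2}{\sigma^2}\le1+C\Big(\frac1{\sqrt m}+\frac{\rho_0}{\log(e+\rho_0^2m)}\Big).$$

Proposition 5 below gives two applications.

- On $\mathbb T^d$, with $n=(2f_c+1)^d$ and $s\le(1-\kappa)(f_c+1)^d$, the minimax rate is again $r_n(s)$, with constants depending on $d$. The proof of Proposition 2 applies unchanged.
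- The upper bound persists for any known real point spread function whose transfer function has modulus between $\beta>0$ and $1$ on the observed band. The constants then depend on $\beta$.

For a Hermitian $N\times N$ matrix of rank $r\le(1-\kappa)N$ in Hermitian Gaussian noise, the map $\mathcal H(u)=u/\sqrt N$ is an $(N^2,1)$-lifting. This gives a relative error of order $r/(N\log(e+r))$ for $r\ge1$. We do not claim that this last rate is optimal.

# 3 Algorithmic aspects

## 3.1 The Toeplitz lifting

We work in dimension $d$, with $\mathbb V$ and $\mathcal F_n$ defined as before on the frequencies $k\in\{-f_c,\dots,f_c\}^d$. Let $\psi\in\mathbb V$ be a transfer function with $\beta\le|\psi_k|\le1$. Model (1) corresponds to $d=1$ and $\psi\equiv\beta=1$. Put $N=(f_c+1)^d$ and
$$\mathcal H(u)=\frac{\beta}{\sqrt N}\Big(\frac{u_{a-a'}}{\psi_{a-a'}}\Big)_{a,a'\in\{0,\dots,f_c\}^d}. \tag{2}$$

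**Proposition 5.** *The map (2) is an $(N,\beta^2)$-lifting on $\mathbb V$. If $\nu$ is a real measure with at most $s$ atoms and $x_k=\psi_k\mathcal F_n(\nu)_k$, then $\operatorname{rank}\mathcal H(x)\le s$.*

*Proof.* See Appendix A.1. □

## 3.2 Imaginary noise

Draw an artificial noise $G'=\mathcal H(\xi')$. For $\lambda>0$ and $w\in\mathbb C$, set
$$S_\lambda(w)=\Big\langle\phi\Big(\frac{\mathcal H(y)+iwG'}{\lambda}\Big)\Big\rangle . \tag{3}$$
This is the average of the entire function $\phi$ over the eigenvalues of a non-Hermitian matrix.

In expectation, the imaginary noise removes a variance $w^2$ from the data. At $w=\sigma$ all the noise is gone, and the mean of $S_\lambda$ is at least the proportion of zero eigenvalues of $\mathcal H(x)$. When $w$ is noticeably smaller than $\sigma$, the remaining noise pushes these eigenvalues away from zero. We therefore increase $w$ until $S_\lambda(w)$ first becomes large.

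## 3.3 The estimator

Set $K=2000/(\alpha\kappa^2)$ and $b=\gamma\kappa^2/32$. Let $\mathcal R$ be the set of numbers $(1-\kappa)2^{-j}$, $j\ge0$, that are at least $K/\sqrt m$.

1. Let $\hat\tau$ be the infimum of the $\tau\in2^{\mathbb Z}$ such that $\langle\ell(\mathcal H(y)/(b\tau))\rangle\ge\kappa/2$. If $\hat\tau=0$, return $0$.
2. For $\rho\in\mathcal R$, put $T_\rho=\frac13\sqrt{\log(\rho\sqrt m)}$ and $\lambda_\rho=\hat\tau/T_\rho$. Let $\hat v_\rho$ be the smallest $v\in\{j\hat\tau^2/m:j\in\mathbb Z,\ 0\le j\le m\}$ such that
$$\Re S_{\lambda_\rho}(\sqrt v)\ge1-\rho-\kappa\rho/2 .$$
If there is none, set $\hat v_\rho=+\infty$.
3. Return
$$\hat\sigma^2=\min_{\rho\in\mathcal R}\big(\hat v_\rho+2^{14}\gamma^{-2}\kappa^{-4}\rho\lambda_\rho^2\big).$$

One eigenvalue computation for each $v$ serves all values of $\rho$. The constants are chosen to keep the proof short and are not meant for practical use.

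# Reading guide

Two lemmas in Appendix D carry the argument.

1. Lemma 10 computes the mean of $S_\lambda$ and bounds its fluctuations, uniformly in the signal.
2. Lemma 11 shows that a matrix containing Gaussian noise cannot have many small eigenvalues.

Appendix A combines them to prove Theorems 1 and 4. Above $n/2$ spikes, the Toeplitz matrix can have full rank, and the matrix that replaces it does not satisfy (H3). Appendix B rescales that matrix using a noisier copy of the data, and replaces Lemma 11 by a lower bound on a determinant. Appendix C proves Proposition 2. The classical results we use are stated as (E1)–(E7) in Appendix E.

# A Proof of Theorems 1 and 4

Theorem 1 follows from Theorem 4 and Proposition 5, applied to $y^+$ with $m=N=f_c+1$, $\gamma=1$ and $\rho_0=s/N$.

## A.1 Proof of Proposition 5

Let $J_k$ be the matrix with entries $\mathbb 1_{a-a'=k}$, so that $\mathcal H(u)=\beta N^{-1/2}\sum_k(u_k/\psi_k)J_k$. The $J_k$ have disjoint supports and $\|J_k\|_F^2\le N$. This gives (H2) with $m=N$.

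Since $\mathbb E\xi_k\overline{\xi_l}=\mathbb 1_{k=l}$ and $G=G^*$, every matrix $M$ satisfies
$$\mathbb E[GMG]=\frac{\beta^2}{N}\sum_k|\psi_k|^{-2}J_kMJ_k^* .$$
Taking $M=I$ and using $\sum_kJ_kJ_k^*=NI$ gives (H1).

Let $e_t=(e^{2\pi ia\cdot t})_a$, so that $e_te_t^*=\sum_ke^{2\pi ik\cdot t}J_k$. For $M\succeq0$, Parseval's identity and Jensen's inequality give
$$\sum_k\operatorname{tr}(MJ_kMJ_k^*)=\sum_k\|M^{1/2}J_kM^{1/2}\|_F^2=\int_{\mathbb T^d}(e_t^*Me_t)^2dt\ge(\operatorname{tr}M)^2 .$$
Each term of the sum is nonnegative and $|\psi_k|^{-2}\ge1$, so (H3) holds with $\gamma=\beta^2$. Finally, an atom at $t$ contributes a multiple of $e_{-t}e_{-t}^*$ to $\mathcal H(x)$. □

## A.2 Control of $\hat\tau$

From now on $A=\mathcal H(x)$.

**Lemma 6.** *For every $x$, $\mathbb P(\hat\tau<\sigma)\le16/(\kappa^2b^2m)$. If $\operatorname{rank}A\le(1-\kappa)N$, then $\mathbb P(\hat\tau>4\sigma/b)\le4/(\kappa^2m)$.*

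*Proof.* The function $F(\lambda)=\langle\ell((A+\sigma G)/\lambda)\rangle$ is nondecreasing in $\lambda$. By (E1), (H2) and (E2), its variance is at most $\sigma^2/(\lambda^2m)$.

If $\hat\tau<\sigma$, then $F(b\sigma)\ge\kappa/2$. Lemma 11 gives $(\mathbb EF(b\sigma))^2\le\pi b/(2\gamma)\le\kappa^2/16$. Chebyshev's inequality proves the first claim.

For a unit vector $e\in\ker A$, the bound $\ell(u)\ge1-u^2$ and (H1) give
$$\mathbb E\,e^*\ell\big((A+\sigma G)/(2\sigma)\big)e\ge1-\mathbb E\|Ge\|^2/4\ge3/4 .$$
Summing over an orthonormal basis of $\ker A$ gives $\mathbb EF(2\sigma)\ge3\kappa/4$. Since $\hat\tau>4\sigma/b$ forces $F(2\sigma)<\kappa/2$, Chebyshev's inequality proves the second claim. □

## A.3 Control of the fluctuations

Put $e_\rho=\kappa\rho/4$ and
$$\Phi_\lambda(\eta)=\mathbb E\big\langle\phi\big((A+\sqrt\eta\,G)/\lambda\big)\big\rangle,\qquad\eta\ge0 .$$
Let $\Omega$ be the event that, for all $\rho\in\mathcal R$ and all $\tau\in2^{\mathbb Z}$ with $\tau\ge\sigma$,
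$$\sup_{0\le w\le\sigma}\big|S_{\tau/T_\rho}(w)-\Phi_{\tau/T_\rho}(\sigma^2-w^2)\big|\le e_\rho .$$

Apply Lemma 10 with $T=\sigma T_\rho/\tau\le T_\rho$. Since $T_\rho^2e^{8T_\rho^2}\le e^{9T_\rho^2}=\rho\sqrt m$, a given pair $(\rho,\tau)$ fails with probability at most
$$\frac{20(\sigma/\tau)^2\rho\sqrt m}{m\,e_\rho^2}=\frac{320(\sigma/\tau)^2}{\kappa^2\rho\sqrt m}.$$
Summing two geometric series gives $\mathbb P(\Omega^c)\le320\cdot\frac43\cdot\frac{2}{\kappa^2K}\le\alpha/2$.

Take $m$ large enough that $\mathcal R\ne\emptyset$ and that the two bounds of Lemma 6 add up to at most $\alpha/2$. We now work on $\Omega\cap\{\hat\tau\ge\sigma\}$.

## A.4 Conclusion

**The estimator is at least $\sigma$.** Fix $\rho\in\mathcal R$ and suppose that $\eta:=\sigma^2-\hat v_\rho>0$. On $\Omega$,
$$\Phi_{\lambda_\rho}(\eta)\ge q:=1-\rho-3e_\rho .$$
Here $q\ge\kappa/4$ and $1-q\le2\rho$. The second part of Lemma 11 gives
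$$\eta\le30\gamma^{-2}\lambda_\rho^2\cdot2\rho\cdot(4/\kappa)^4\le2^{14}\gamma^{-2}\kappa^{-4}\rho\lambda_\rho^2 .$$
So every term in the minimum defining $\hat\sigma^2$ is at least $\sigma^2$. No assumption on $x$ was used.

**The estimator is not much larger.** Suppose that $\operatorname{rank}A\le\rho_0N$ and that $\hat\tau\le4\sigma/b$. Let $\rho$ be the smallest element of $\mathcal R$ with $\rho\ge\rho_0$. Then $\rho\le2\max(\rho_0,K/\sqrt m)$, and $\Phi_{\lambda_\rho}(0)\ge1-\rho$.

Let $v$ be the largest point of the search grid not exceeding $\sigma^2$, so that $\sigma^2-v\le\hat\tau^2/m$. By (E1) and (H1),
$$\Phi_{\lambda_\rho}(0)-\Phi_{\lambda_\rho}(\sigma^2-v)\le\frac{T_\rho}{\sqrt m}\le\frac{\rho}{\sqrt{\rho\sqrt m}}\le\frac\rho{\sqrt K}\le e_\rho .$$
On $\Omega$ we therefore have $\Re S_{\lambda_\rho}(\sqrt v)\ge1-\rho-2e_\rho$, so $\hat v_\rho\le\sigma^2$. Hence
$$\hat\sigma^2\le\sigma^2+C(\kappa,\gamma)\,\sigma^2\frac{\rho}{\log(\rho\sqrt m)} .$$
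If $\rho_0\sqrt m\le K$, the last fraction is at most $2K/\sqrt m$. Otherwise it is at most $2\rho_0/\log(\rho_0\sqrt m)\le6\rho_0/\log(e+\rho_0^2m)$. This proves Theorem 4. □

# B Proof of Theorem 3

## B.1 Impossibility

We first show that the cone $\mathcal F_n(\mathcal M_s)$ has nonempty interior in the observation space. It suffices to find a point where the map $(a,t)\mapsto\sum_ja_j\mathcal F_n(\delta_{t_j})$ has a surjective differential. Take the $t_j$ distinct.

In the real model, take $a_j=1$. A vector orthogonal to the range of the differential defines a real trigonometric polynomial of degree at most $f_c$ with $s$ double zeros. Since $2s>2f_c$, it vanishes.

In the complex model, take $a_j=1$ for $j\le s/2$ and $a_j=i$ otherwise. An orthogonal vector in $\mathbb V^2$ defines two such polynomials. Each vanishes at all the $t_j$, and doubly at $\lfloor s/2\rfloor$ of them or more. Since $s+\lfloor s/2\rfloor\ge n>2f_c$, both vanish.

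The cone therefore contains balls of arbitrarily large radius. Let $x_0$ be the center of such a ball and let $\sigma_1=2\Gamma^2$. The observation has the same law in the following two cases:

- signal $x_0$ and noise level $\sigma_1$;
- random signal $x_0+\sqrt{\sigma_1^2-1}\,\xi'$ and noise level $1$.

The random signal lies in the cone with probability arbitrarily close to $1$. The intervals $[1/\Gamma,\Gamma]$ and $[\sigma_1/\Gamma,\sigma_1\Gamma]$ are disjoint, so the two error probabilities add up to at least $1$. This proves part 2.

## B.2 A matrix that is singular up to $2n/3$ spikes

We turn to part 1. Let $D=2n$. Identify $\mathbb C^n=\mathbb V^2$ with $\mathbb R^D$ through the orthonormal basis formed by $n^{-1/2}\mathcal F_n(\delta_{j/n})$ and $n^{-1/2}\mathcal F_n(i\delta_{j/n})$. Then $y=x+\sigma\xi$ with $x=\mathcal F_n(\mu^0)$.

Put $q=\lfloor(n+1)/3\rfloor$ and define the $2q\times2q$ matrix
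$$M(u)=\big[(u^+_{a+a'-f_c}),\ (u^-_{a+a'-f_c})\big],\qquad0\le a<2q,\quad0\le a'<q .$$
An atom of amplitude $\zeta$ at $t$ contributes the rank-one matrix
$$z^{-f_c}\,(z^a)_a\,\big[\Re\zeta\,(z^{a'})_{a'},\ \Im\zeta\,(z^{a'})_{a'}\big],\qquad z=e^{-2\pi it}.$$
This has three consequences.

- With $\kappa_1=\kappa/4$ and $n$ large, $\dim\ker M(x)\ge2q-s\ge\kappa_1D$.
- Each basis vector is a single atom, so $M(u)=L\operatorname{diag}(u)R$ for fixed matrices $L$ and $R$.
- $M(u)$ is invertible for some $u$. Indeed, take $2q$ distinct atoms, $q$ with real and $q$ with imaginary amplitude. Then $M(u)$ is the product of a Vandermonde matrix, an invertible diagonal matrix, and a block diagonal matrix with two Vandermonde blocks.

In particular $L$ has full row rank. Let the columns of $Z$ be a basis of $\ker L$, and form the $D\times D$ matrices $U_0=[0,Z]$ and $V_0=[R,0]$. The equation $\operatorname{diag}(u)Rp+Zp'=0$ holds for some $p'$ exactly when $M(u)p=0$, and $p'$ is then unique. Therefore
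$$\dim\ker\big(U_0+\operatorname{diag}(u)V_0\big)=\dim\ker M(u)\quad\text{for all }u. \tag{4}$$
The determinant of the matrix on the left is a nonzero polynomial in $u$. It is multi-affine, that is, of degree at most one in each variable. For such a polynomial $P$, we write $\|P\|$ for the Euclidean norm of its coefficients.

## B.3 Rescaling

**Lemma 7.** *Let $U_1,V_1$ be $D\times D$ matrices with $\det(U_1+\operatorname{diag}(u)V_1)\not\equiv0$. There are a positive diagonal matrix $\Delta$ and an invertible matrix $Q$ such that $U=\Delta U_1Q$ and $V=\Delta V_1Q$ satisfy*
$$U^*U+V^*V=I,\qquad\big\|\det(U+\operatorname{diag}(\cdot)V)\big\|\ge e^{-D}.$$

*Proof.* Let $P_1(u)=\det(U_1+\operatorname{diag}(u)V_1)$. Let $p_k$ and $q_k$ be the $k$-th rows of $U_1$ and $V_1$, and put $A_k=p_k^*p_k+q_k^*q_k$.

By the Cauchy–Binet formula, $\det(\sum_kt_kA_k)$ has nonnegative coefficients. The coefficient of $t_1\cdots t_D$ is the sum of the squared moduli of the minors that select exactly one of $p_k,q_k$ for each $k$. This sum is $\|P_1\|^2>0$. By (E6), some $t\in(0,\infty)^D$ satisfies
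$$0<\det\Big(\sum_kt_kA_k\Big)\le2e^D\|P_1\|^2\prod_kt_k .$$
Take $\Delta=\operatorname{diag}(\sqrt{t_k})$ and $Q=(\sum_kt_kA_k)^{-1/2}$. The new determinant is $\det\Delta\det Q\cdot P_1$, whose squared norm is at least $e^{-D}/2\ge e^{-2D}$. □

We can take $t$ to be the first suitable rational vector in a fixed enumeration, so the choice is measurable.

## B.4 Multi-affine polynomials of Gaussian vectors

**Lemma 8.** *Let $P\not\equiv0$ be multi-affine, and let $\zeta\sim\mathcal N(\bar\zeta,\eta I_D)$ with $0<\eta\le2$. For a universal constant $C_0$,*
$$\mathbb E\log|P(\zeta)|\ge\log\|P\|-\|\bar\zeta\|_1-D\log(C_0/\sqrt\eta).$$

*Proof.* By homogeneity and compactness, there is $c_1$ such that $\mathbb E\log|a+a'g|\ge\log\max(|a|,|a'|)-c_1$ for all real $a,a'$. The same holds for vectors, as one sees by projecting onto the longer one.

Once $\zeta_1$ is fixed, $P$ has coefficient vector $p+\zeta_1p'$ in the remaining variables, where $\|p\|^2+\|p'\|^2=\|P\|^2$. Write this vector as $a+ga'$ with $a=p+\bar\zeta_1p'$ and $a'=\sqrt\eta\,p'$. Then
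$$\|P\|\le\|p\|+\|p'\|\le3\eta^{-1/2}(1+|\bar\zeta_1|)\max(\|a\|,\|a'\|).$$
Hence $\mathbb E\log\|p+\zeta_1p'\|\ge\log\|P\|-|\bar\zeta_1|-\log(3e^{c_1}/\sqrt\eta)$. Induction on $D$ concludes. □

**Lemma 9.** *Let $P\not\equiv0$ be multi-affine and $y\sim\mathcal N(x,\sigma^2I_D)$. The probability that $P$ has a zero within distance $\sigma D^{-3}$ of $y$ is at most $e^{2/\sqrt D}-1$.*

*Proof.* We may take $\sigma=1$. Let $J=\{k_1,\dots,k_j\}$ be such that $\partial_JP\not\equiv0$. Differentiating one variable at a time gives, almost surely,
$$|\partial_JP(y)/P(y)|=\prod_{l\le j}|y_{k_l}-z_l|^{-1},$$
where $z_l\in\mathbb C$ does not depend on $y_{k_1},\dots,y_{k_l}$. Integrate over $y_{k_1}$, then $y_{k_2}$, and so on. Since $\sup_z\mathbb E|g-z|^{-1/2}\le2$, we get $\mathbb E|\partial_JP(y)/P(y)|^{1/2}\le2^{|J|}$.

If $P(y+u)=0$ with $\|u\|\le D^{-3}$, Taylor's formula and the subadditivity of the square root give
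$$1\le\sum_{J\ne\emptyset}D^{-3|J|/2}|\partial_JP(y)/P(y)|^{1/2}.$$
The right side has mean at most $(1+2D^{-3/2})^D-1$. Markov's inequality concludes. □

## B.5 Testing a candidate variance

Set $T=\frac16\sqrt{\log D}$ and $h=(\log D)^{-2}$. To test a candidate $v>0$, form
$$y_1=y/\sqrt v+\xi',\qquad y_2=y/\sqrt v-\xi' .$$
Apply Lemma 7 to $U_1=U_0+\operatorname{diag}(y_1)V_0$ and $V_1=V_0$. This yields $U$ and $V$, which depend only on $y_1$. By (4), the matrix
$$\tilde M(u)=U+\operatorname{diag}(u-y_1)V$$
has the same kernel dimension as $M(u)$, for every $u$.

Write $[X]=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ and $\tilde{\mathcal H}(u)=[\operatorname{diag}(u)V]$. Since $V^*V\preceq I$, the map $\tilde{\mathcal H}$ satisfies (H1), and it satisfies (H2) with $m=D$. We *accept* $v$ if
$$W:=\Re\big\langle\phi\big(T[\tilde M(y_2)]+i\sqrt2\,T\tilde{\mathcal H}(\xi'')\big)\big\rangle\ge\kappa_1/2 .$$

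We analyze the test for a fixed $v\le\sigma^2$. Put $a=\sigma^2/v-1\ge0$. In law, we may write
$$y/\sqrt v=x'+\xi_2,\qquad x'=x/\sqrt v+\sqrt a\,\xi_1 .$$
Given $x'$, the vectors $y_1$ and $y_2$ are independent with law $\mathcal N(x',2I)$. Let $s_1,\dots,s_D$ be the singular values of $\tilde M(x')$, and set
$$\omega=\frac1D\sum_j\phi(Ts_j)=\big\langle\phi(T[\tilde M(x')])\big\rangle .$$
Apply Lemma 10 conditionally on $(x',y_1)$, with noise level $\sqrt2$, $w=\sqrt2$ and $\lambda=1/T$. It gives
$$\mathbb E(W-\omega)^2\le20e^{18T^2}/D=20D^{-1/2}. \tag{5}$$
For fixed $y_1$, (E1) and (H2) show that $\omega$ is a $T/\sqrt D$-Lipschitz function of $x'$.

**Case $a\le h$.** The matrix $\tilde M(x/\sqrt v)$ has at least $\kappa_1D$ zero singular values. On the event $\|\xi_1\|\le2\sqrt D$, we get $\omega\ge\kappa_1-2T\sqrt h\ge3\kappa_1/4$ for $n$ large. By (5), $v$ is accepted with probability $1-O_\kappa(D^{-1/2})$.

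**Case $a\ge\theta:=T^{-c_2\kappa_1}$**, where $c_2>0$ is a universal constant chosen below. The vector $\zeta=x'-y_1$ has law $\mathcal N(0,2I)$. Given $y_1$, it has law $\mathcal N(\bar\zeta,\eta I)$ with
$$\eta=\frac{2a}{a+2}\in[\theta/2,2].$$
The conditional mean $\bar\zeta$ has law $\mathcal N(0,(2-\eta)I)$, so $\|\bar\zeta\|^2\le4D$ with probability at least $1-2/D$. Condition on such a $y_1$.

We have $\tilde M(x')=U+\operatorname{diag}(\zeta)V$. Lemmas 7 and 8, together with $U^*U+V^*V=I$, give
$$\mathbb E\big[-\log|\det\tilde M(x')|\,\big|\,y_1\big]\le C_1D\log(e/\theta),\qquad\mathbb E\big[\|\tilde M(x')\|_F^2\,\big|\,y_1\big]\le14D,$$
with $C_1$ universal. Since $\max(\log u,0)\le u^2$,
$$\tfrac12\log T\cdot\#\{j:s_j\le T^{-1/2}\}\le\|\tilde M(x')\|_F^2-\log|\det\tilde M(x')| .$$
The other singular values satisfy $\phi(Ts_j)\le4/T$. Hence, with $C_2$ universal,
$$\mathbb E[\omega\,|\,y_1]\le\frac4T+\frac{C_2\log(e/\theta)}{\log T}=C_2c_2\kappa_1+o(1).$$
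Choose $c_2=1/(8C_2)$. By (E2), the conditional variance of $\omega$ is at most $2T^2/D$. So $\omega\le\kappa_1/4$ with probability $1-O_\kappa(T^2/D)$. By (5), $v$ is rejected with probability $1-O_\kappa(D^{-1/2})$.

## B.6 Conclusion

Let $\hat d$ be the distance from $y$ to $\{u\in\mathbb R^D:\det M(u)=0\}$. This set contains $x$, so $\hat d\le\sigma\|\xi\|$. By (4) and Lemma 9, with probability $1-O(D^{-1/2})$,
$$\sigma D^{-3}\le\hat d\le2\sigma\sqrt D .$$

Let $\hat\sigma^2$ be the smallest accepted candidate among the numbers $(1+h)^j\ge\hat d^{\,2}/(8D)$, $j\in\mathbb Z$. If there is none, set $\hat\sigma=0$.

On the event above, the candidates include the largest power $v^*$ of $1+h$ not exceeding $\sigma^2$. The candidates below $\sigma^2$ all belong to a deterministic set of $O(\log^3D)$ powers of $1+h$. By a union bound, with probability $1-O_\kappa(D^{-1/2}\log^3D)$, the candidate $v^*$ is accepted and every candidate $v\le\sigma^2/(1+\theta)$ is rejected. Then
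$$\sigma^2/(1+\theta)<\hat\sigma^2\le\sigma^2 .$$
Since $\theta\le(\log n)^{-c\kappa}$ for a universal $c>0$ and $n$ large, part 1 follows. □

# C Proof of Proposition 2

Restricted to the grid, the model contains the sequence model $z=\vartheta+\sigma\xi\in\mathbb R^D$, where $\vartheta$ has at most $s$ nonzero entries. Here $D=n$ in the real model and $D=2n$ in the complex model.

Set $p=s/(4D)$. Let $k\ge1$ be the smallest integer with $2^k\ge400Dp^2$, and put $a^2=k/(2e)$ and $\eta=p/(2ek)$. For a polynomial $Q$, define
$$\Lambda(Q)=Q(0)-\mathbb EQ(i\sqrt\eta\,g)=-\sum_{j\ge1}\frac{(-\eta)^jQ^{(2j)}(0)}{2^jj!}.$$
On polynomials of degree at most $k$, with the sup norm on $[-a,a]$, (E7) gives $\|\Lambda\|\le e^{\eta k^2/(2a^2)}-1\le p$. By the Hahn–Banach theorem, $\Lambda$ is represented on this space by a signed measure $\nu=\nu_+-\nu_-$ on $[-a,a]$ of total variation at most $p$. Since $\Lambda(1)=0$, the measures $\nu_\pm$ have the same mass $p'\le p/2$.

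Consider two hypotheses, with independent coordinates.

- $\sigma^2=1$, and each $\vartheta_j$ has law $(\delta_0+\nu_-)/(1+p')$.
- $\sigma^2=1-\eta$, and each $\vartheta_j$ has law $(\delta_0+\nu_+*\mathcal N(0,\eta))/(1+p')$.

Under each, $\vartheta$ has more than $s$ nonzero entries with probability at most $1/8$.

Let $\varphi_v$ be the $\mathcal N(0,v)$ density. The densities $f_0,f_1$ of one coordinate of $z$ satisfy $f_0\ge\varphi_1/(1+p')$ and
$$(1+p')(f_1-f_0)=\varphi_{1-\eta}-\varphi_1+\nu*\varphi_1 .$$
The integral of the right side against the monic Hermite polynomial of degree $l$ is $c_l=\int u^l\,d\nu-\Lambda(u^l)$. It vanishes for $l\le k$. For $l>k$,
$$\frac{c_l^2}{l!}\le\frac{2p^2a^{2l}}{l!}+2\eta^l\le4p^22^{-l}.$$
Hence $\chi^2(f_1,f_0)\le\sum_lc_l^2/l!\le4p^22^{-k}\le1/(100D)$. The two laws of $z$ are then within total variation distance $0.06$.

No estimate has relative error below $\eta/2$ under both hypotheses. The worst-case probability of an error at least $\eta/2$ is therefore at least $(0.94-1/4)/2>1/3$. Moreover $\eta$ is of order $s/(n\log(e+s^2/n))$.

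The same argument with $\nu=0$ and $\eta=1/(15\sqrt D)$ gives $\chi^2\le2\eta^2\le1/(100D)$. This yields the term $n^{-1/2}$. □

# D Statistical analysis

In this appendix $A$ is an arbitrary Hermitian matrix, and $\Phi_\lambda$ is defined as in Section A.3.

## D.1 Imaginary noise

**Lemma 10.** *Assume (H1) and (H2). Let $S_\lambda(w)=\langle\phi((A+\sigma G+iwG')/\lambda)\rangle$ and $T=\sigma/\lambda$. Then $\mathbb ES_\lambda(w)=\Phi_\lambda(\sigma^2-w^2)$ for $0\le w\le\sigma$, and*
$$\mathbb E\sup_{0\le w\le\sigma}|S_\lambda(w)-\mathbb ES_\lambda(w)|^2\le20\,T^2e^{8T^2}/m .$$

*Proof.* **Mean.** For $0\le w\le\sigma$, the variables $\sigma\xi_k+iw\xi'_k$ and $\sqrt{\sigma^2-w^2}\,\xi_k$ have the same moment generating function, hence the same moments. The function $z\mapsto\langle\phi((A+\sum_kz_kB_k)/\lambda)\rangle$ is entire on $\mathbb C^D$. Its Taylor series is dominated by $\exp((\|A\|+\sum_k|z_k|\|B_k\|)/\lambda)$, which is integrable under both laws. Termwise integration proves the first claim.

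**Variance.** Fix $w\in\mathbb C$ with $|w|=2\sigma$, and fix $t\in[-1,1]$. Put
$$Z=it(A+\sigma G+iwG')/\lambda,\qquad F_t=\langle e^Z\rangle .$$
The derivatives of $F_t$ in $\xi_k$ and $\xi'_k$ are $(it\sigma/\lambda)\langle B_ke^Z\rangle$ and $-(tw/\lambda)\langle B_ke^Z\rangle$.

By duality, (H2) gives $\sum_k|\langle B_kM\rangle|^2\le\langle M^*M\rangle/m$ for Hermitian $M$. This extends to every $M$ by splitting it into Hermitian and anti-Hermitian parts. With (E3), we obtain
$$\|\nabla F_t\|^2\le\frac{5T^2}m\big\langle e^{Z^*}e^Z\big\rangle\le\frac{5T^2}m\big\langle e^{Z+Z^*}\big\rangle .$$
The matrix $Z+Z^*=-2t\lambda^{-1}\Re(w)\,G'$ does not involve $A$. This is why the bound is uniform in the signal. Its scalar factor has modulus at most $4T$, so (E4) and (E2) give
$$\mathbb E|F_t-\mathbb EF_t|^2\le5T^2e^{8T^2}/m .$$
Since $S_\lambda(w)$ is the average of $F_t$ under the probability measure $(1-|t|)dt$, it obeys the same bound.

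**Supremum.** The function $R(w)=S_\lambda(w)-\mathbb ES_\lambda(w)$ is entire. By Cauchy's formula, $\sup_{|w|\le\sigma}|R(w)|^2$ is at most $4$ times the average of $|R|^2$ on the circle $|w|=2\sigma$. Taking expectations concludes. □

## D.2 A Wegner-type inequality

**Lemma 11.** *Assume (H1) and (H3). Let $\eta\ge0$, $\lambda>0$, $X=(A+\sqrt\eta\,G)/\lambda$ and $p=\mathbb E\langle\ell(X)\rangle$. Then*
$$\gamma\,\frac{\sqrt\eta}{\lambda}\,p^2\le\frac\pi2\sqrt{1-p}.$$
*Consequently, if $\Phi_\lambda(\eta)\ge q>0$, then $\eta\le30\gamma^{-2}\lambda^2(1-q)/q^4$.*

*Proof.* Let $x_a$ and $e_a$ be the eigenvalues and orthonormal eigenvectors of $X$. Gaussian integration by parts and (E5) give
$$\mathbb E\langle G\arctan X\rangle=\frac{\sqrt\eta}{\lambda N}\,\mathbb E\sum_{k,a,a'}\frac{\arctan x_a-\arctan x_{a'}}{x_a-x_{a'}}\,|e_a^*B_ke_{a'}|^2 .$$
Each divided difference is an average of $\ell$ between $x_a$ and $x_{a'}$. It is therefore at least $\min(\ell(x_a),\ell(x_{a'}))\ge\ell(x_a)\ell(x_{a'})$. By (H3) and Jensen's inequality,
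$$\mathbb E\langle G\arctan X\rangle\ge\frac{\sqrt\eta}\lambda\,\mathbb E\sum_k\langle\ell(X)B_k\ell(X)B_k\rangle\ge\gamma\frac{\sqrt\eta}\lambda\,p^2 .$$
On the other hand, $\arctan^2u\le\frac{\pi^2}4(1-\ell(u))$. The Cauchy–Schwarz inequality and (H1) then bound the left side by $\frac\pi2\sqrt{1-p}$.

For the last claim, apply the inequality at scale $\sqrt{12}\,\lambda$, where $p\ge\Phi_\lambda(\eta)\ge q$, and use $3\pi^2\le30$. □

# E Classical tools

**(E1)** (Hoffman–Wielandt [3].) If $A,E$ are Hermitian and $f$ is $L$-Lipschitz, then $|\langle f(A+E)\rangle-\langle f(A)\rangle|\le L\langle E^2\rangle^{1/2}$.

**(E2)** (Gaussian Poincaré inequality.) For a real or complex locally Lipschitz $F$, $\mathbb E|F(\xi)-\mathbb EF(\xi)|^2\le\mathbb E\|\nabla F(\xi)\|^2$.

**(E3)** (Bernstein [2].) Every square matrix $Z$ satisfies $\operatorname{tr}(e^{Z^*}e^Z)\le\operatorname{tr}e^{Z+Z^*}$.

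**(E4)** ([20].) For Hermitian $B_k$ and real $\theta$, $\mathbb E\operatorname{tr}\exp(\theta\sum_k\xi_kB_k)\le\operatorname{tr}\exp(\frac{\theta^2}2\sum_kB_k^2)$. Under (H1), this gives $\mathbb E\langle e^{\theta G}\rangle\le e^{\theta^2/2}$.

**(E5)** (Daleckii–Krein [3].) Let $f$ be smooth and let $X$ be Hermitian with eigenpairs $(x_a,e_a)$. In this eigenbasis, the derivative of $f$ at $X$ in the direction $B$ has entries $\frac{f(x_a)-f(x_{a'})}{x_a-x_{a'}}\,e_a^*Be_{a'}$. The quotient is read as $f'(x_a)$ when $x_a=x_{a'}$.

**(E6)** (Gurvits [10].) For positive semidefinite $D\times D$ matrices $A_1,\dots,A_D$, the coefficient of $t_1\cdots t_D$ in $\det(\sum_kt_kA_k)$ is at least
$$\frac{D!}{D^D}\inf_{t\in(0,\infty)^D}\frac{\det(\sum_kt_kA_k)}{t_1\cdots t_D}.$$
Note that $D!/D^D\ge e^{-D}$.

**(E7)** (V. A. Markov, see [15].) A real polynomial $Q$ of degree at most $k$ satisfies $|Q^{(l)}(0)|\le(k/a)^l\sup_{[-a,a]}|Q|$ for all $l\ge0$ and $a>0$.
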